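\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\p}{\partial}
\newcommand{\hex}{\lambda_{\rm hex}}

\begin{document}

\title[Honeycomb theorems in three dimensions]{Honeycomb theorems for spectral minimal partitions in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spectral minimal partition divides a space into cells whose largest ground state energy is as small as possible. In the plane the honeycomb was recently shown to be asymptotically optimal. We prove two three-dimensional honeycomb theorems, with no assumption on the shape of the cells. First, right hexagonal prisms are optimal in a slab whenever their height is at most the diameter of their base. Second, the honeycomb gives the sharp asymptotics for minimal Steklov partitions of every smooth three-dimensional domain. Both follow from the planar theorem and a new principle of separation of variables: below an explicit and sharp threshold, every partition of a product is dominated, cell by cell, by a product partition. The proof combines barycenters in a metric tree with the Knaster--Kuratowski--Mazurkiewicz lemma.
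\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Riemannian manifold. By a \emph{$k$-partition} of $X$ we mean a family of $k$ pairwise disjoint, nonempty open sets $D_1,\dots,D_k\subset X$, called \emph{cells}. Writing $\lambda_1(D)$ for the infimum of $\int|\nabla u|^2/\int u^2$ over nonzero $u\in C_c^\infty(D)$, we set
\begin{equation}
 L_k(X)=\inf_{\{D_i\}}\ \max_{1\le i\le k}\lambda_1(D_i),
\end{equation}
and call a partition \emph{minimal} if it attains the infimum. Requiring the cells to be connected would not change $L_k(X)$.

A central problem, going back to van den Berg and to Caffarelli and Lin \cite{CL}, is to find the best pattern when there are many cells; see \cite{BH} for a survey. For $L_k$ in the plane this has just been done. Let $\hex\approx18.59$ be the first Dirichlet eigenvalue of the regular hexagon of unit area.

\begin{theorem}[Zhang {\cite[Thm.~1(i)]{Z}}]\label{thm:Z}
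If $\Omega\subset\bbR^2$ is open and $0<|\Omega|<\infty$, then $|\Omega|L_k(\Omega)/k\to\hex$ as $k\to\infty$. If $\Omega$ is a square, then $|\Omega|L_k(\Omega)\ge k\hex$ for every $k$.
\end{theorem}

In three dimensions there are numerical candidates \cite{CH,WO}, but we know of no setting in which an optimal pattern has been identified rigorously. The planar proof depends on Euler's formula and on the fact that convex hulls of disjoint connected sets cannot cross. Neither is available in space, where cells can pass over one another and every cell can be adjacent to every other. This remains so in a slab, however thin.

Our main result removes this difficulty whenever the variables separate. Below, each of $M$ and $N$ is either a bounded open subset of a Euclidean space or a closed Riemannian manifold. In the latter case the first eigenvalue is $0$. We assume that $N$ is connected, and denote its first two eigenvalues by $\mu_1<\mu_2$.

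\begin{theorem}\label{thm:main}
Let $\{D_i\}$ be a $k$-partition of $M\times N$, and suppose that
\[
 \lambda_1(D_i)<\tau_i\le\lambda_1(M)+\mu_2,\qquad 1\le i\le k.
\]
Then there is a $k$-partition $\{\omega_i\}$ of $M$ with $\lambda_1(\omega_i\times N)<\tau_i$ for every $i$. In particular,
\begin{equation}\label{eq:main}
 \min\big\{L_k(M)+\mu_1,\ \lambda_1(M)+\mu_2\big\}\ \le\ L_k(M\times N)\ \le\ L_k(M)+\mu_1 .
\end{equation}
\end{theorem}

The number $\lambda_1(M)+\mu_2$ is the lowest eigenvalue of $M\times N$ that involves an excited state of $N$. Below this level, then, the variables separate in the partition problem just as they do in the linear eigenvalue problem.

The threshold cannot be raised in general. To state this, let $P$ be a regular minimal partition of a planar domain, and let $\nu(P)$ be the ground state energy of the Laplacian acting on functions that change sign across the interfaces of $P$. Precise definitions are given in Section~\ref{sec:sharp}.

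\begin{theorem}\label{thm:sharp}
Let $\Omega\subset\bbR^2$ be smooth, bounded and connected, and let $P=\{\omega_i\}$ be a regular minimal $k$-partition of $\Omega$, with $k\ge2$. The partition $\{\omega_i\times(0,h)\}$ of $\Omega\times(0,h)$ is
\begin{enumerate}
\item minimal if $3\pi^2/h^2\ge L_k(\Omega)-\lambda_1(\Omega)$;
\item not minimal if $3\pi^2/h^2<L_k(\Omega)-\nu(P)$.
\end{enumerate}
If $P$ is bipartite, then $\nu(P)=\lambda_1(\Omega)$, so the condition in {\rm(1)} is necessary and sufficient.
\end{theorem}

We now come to the two honeycomb theorems. A \emph{periodic partition} of the slab $\bbR^2\times(0,h)$ consists of $k$ nonempty open subsets whose translates under a lattice in $\bbR^2$ are all pairwise disjoint. Its \emph{density} $\rho$ is $k$ divided by the covolume of the lattice.

\begin{theorem}\label{thm:slab}
Every periodic partition $\{D_i\}$ of $\bbR^2\times(0,h)$ of density $\rho$ satisfies
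\begin{equation}\label{eq:slab}
 \max_i\lambda_1(D_i)\ \ge\ \frac{\pi^2}{h^2}+\min\Big\{\rho\hex,\ \frac{3\pi^2}{h^2}\Big\}.
\end{equation}
Hence a single layer of right regular hexagonal prisms is optimal among periodic partitions of the same density if $\rho\hex h^2\le3\pi^2$. It is not optimal if $\rho\hex h^2>6\pi^2$.
\end{theorem}

For hexagons of side $s$, this means that the prisms are optimal for $h\le2.03\,s$ and are not optimal for $h\ge2.88\,s$.

For the Steklov problem no restriction on the thickness is needed, and the domain need not be a product. Let $X$ be a compact Riemannian manifold with smooth nonempty boundary. For $D\subset X$ relatively open, so that $D$ may meet $\p X$, define
\begin{equation}\label{eq:stek}
 \sigma_1(D)=\inf_{u\in C_c^\infty(D)}\frac{\int_X|\nabla u|^2}{\int_{\p X}u^2},
 \qquad
 S_k(X)=\inf_{\{D_i\}}\ \max_{1\le i\le k}\sigma_1(D_i),
\end{equation}
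where a quotient with zero denominator is $+\infty$.

\begin{theorem}\label{thm:stek}
If $\dim X=3$, then
\[
 \lim_{k\to\infty}\frac{|\p X|\,S_k(X)^2}{k}=\hex .
\]
\end{theorem}

For cylinders and balls of any dimension we obtain an exact formula for $S_k$ in terms of $L_k$, valid for every $k$; see Theorems~\ref{thm:tank} and~\ref{thm:ball}.

\begin{rem}
The closest earlier results concern two-dimensional products. Helffer and Hoffmann-Ostenhof \cite{HH1,HH2} and Bonnaillie-No\"el and L\'ena \cite{BL} proved that equal strips are minimal on certain thin cylinders and tori. They control the topology of the cells and pass to a covering on which the partition becomes nodal, so they need a one-dimensional base and an explicit minimizer. Sundqvist \cite{Su} recently solved the three-partition problem for the disk by comparison with the sphere. Theorem~\ref{thm:main} holds in all dimensions and requires no knowledge of the minimal partitions of $M$.
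\end{rem}

\begin{rem}
We do not determine the optimal partition of all of $\bbR^3$, nor the exact height between $2.03\,s$ and $2.88\,s$ at which the prisms cease to be optimal. Theorem~\ref{thm:Z} is taken from a recent preprint whose proof includes finite computer calculations. Only Theorems~\ref{thm:slab} and~\ref{thm:stek} and Lemma~\ref{lem:surface} depend on it.
\end{rem}

The two obvious approaches to Theorem~\ref{thm:main} fail. Slicing gives a partition of $M$ for each point of $N$, but different cells may have their good slices at different points. Projecting each test function onto the ground state of $N$ destroys the disjointness of the supports. We instead view the $k$ test functions as a single map into a tree with $k$ branches, and take its barycenter along each fiber. This preserves disjointness but controls only the total energy, and it may erase some cells altogether. A topological argument then selects amplitudes for which all the cells survive with the required bounds. Barycenters in trees are classical (see Sturm \cite{St}), and the signed combinations in which we express them come from Conti, Terracini and Verzini \cite{CTV}.

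\subsection*{Outline}
In Section~\ref{sec:proj} we define the barycentric projection, state the energy inequality that it satisfies, and deduce Theorem~\ref{thm:main}. The inequality is proved in Section~\ref{sec:energy}. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp}. In Section~\ref{sec:app} we treat the slab, and then the Steklov problem on cylinders, balls and general three-manifolds.

\section{The barycentric projection and proof of Theorem \ref{thm:main}}\label{sec:proj}

We work with a class of energies that includes both the Dirichlet and the Steklov problem.

\subsection{The barycentric projection}
In this section and the next, $M$ is as above, while $N$ is any Riemannian manifold, possibly with boundary. Let $m$, $\alpha$, $\beta$ be Radon measures on $N$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(N,m)$, and put
\[
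 a(f)=\int_N|\nabla f|^2\,d\alpha-\int_Nf^2\,d\beta .
\]
Our only hypothesis is that there are real numbers $\mu_1,\mu_2$ and a function $\varphi\ge0$ with $\|\varphi\|=1$ such that
\begin{equation}\label{eq:gap}
 a(f)\ \ge\ \mu_1\langle f,\varphi\rangle^2+\mu_2\big(\|f\|^2-\langle f,\varphi\rangle^2\big)
 \qquad\text{for all } f\in C_c^\infty(N).
\end{equation}
For $u\in C_c^\infty(M\times N)$ we write $u(x)=u(x,\cdot)$ and define
\[
 \cE(u)=\int_M\Big(\|\nabla_xu(x)\|^2+a\big(u(x)\big)\Big)\,dx .
\]

\begin{define}\label{def:proj}
A family $u_1,\dots,u_k\in C_c^\infty(M\times N)$ is \emph{segregated} if its members are nonnegative and have pairwise disjoint supports. For such a family we set $\hat u_i=u_i-\sum_{j\ne i}u_j$. Its \emph{barycentric projection} $(b_1,\dots,b_k)$ and its \emph{remainder} $r$ are the functions on $M$ given by
\begin{equation}\label{eq:br}
 b_i(x)=\max\big\{\langle\hat u_i(x),\varphi\rangle,\,0\big\},
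 \qquad
 r(x)=\Big(\sum_{i=1}^k\big(\|u_i(x)\|^2-b_i(x)^2\big)\Big)^{1/2}.
\end{equation}
\end{define}

Thus $b_i(x)>0$ exactly when the $i$th function outweighs all the others together on the fiber over $x$. Since $\hat u_i+\hat u_j\le0$ for $i\ne j$, and $\hat u_i\le u_i$, we have
\begin{equation}\label{eq:basic}
 b_ib_j=0\quad(i\ne j),\qquad 0\le b_i(x)\le\|u_i(x)\| .
\end{equation}
In particular, each term of the sum defining $r$ is nonnegative.

\begin{prop}\label{prop:energy}
For every segregated family, the functions $b_i$ and $r$ are Lipschitz with compact support in $M$, and
\begin{equation}\label{eq:energy}
 \sum_{i=1}^k\cE(u_i)\ \ge\ \sum_{i=1}^k\int_M\big(|\nabla b_i|^2+\mu_1b_i^2\big)+\int_M\big(|\nabla r|^2+\mu_2r^2\big).
\end{equation}
\end{prop}

The proof is deferred to Section~\ref{sec:energy}.

\subsection{Proof of the main theorem}
Let $\Delta=\{c\in\bbR^k:c_i\ge0,\ \sum c_i=1\}$. We use the lemma of Knaster, Kuratowski and Mazurkiewicz \cite{KKM} in the following form: \emph{if $C_1,\dots,C_k\subset\Delta$ are closed, and every $c\in\Delta$ belongs to some $C_i$ for which $c_i>0$, then $C_1\cap\dots\cap C_k\ne\varnothing$.}

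\begin{theorem}\label{thm:general}
Assume \eqref{eq:gap}. Let $u_1,\dots,u_k$ be segregated, and suppose that
\[
 \cE(u_i)<\tau_i\int_M\|u_i\|^2,\qquad \tau_i\le\lambda_1(M)+\mu_2,\qquad 1\le i\le k.
\]
Then $M$ has a $k$-partition $\{\omega_i\}$ with $\lambda_1(\omega_i)<\tau_i-\mu_1$ for every $i$.
\end{theorem}

\begin{proof}
For $c\in\Delta$, let $(b_i^c)$ and $r^c$ be the projection and remainder of the segregated family $(c_1u_1,\dots,c_ku_k)$. Define
\[
 q_i(c)=\int_M\Big(|\nabla b_i^c|^2-(\tau_i-\mu_1)(b_i^c)^2\Big).
\]
The function $b_i^c$ is the positive part of an element of $H^1_0(M)$ that depends linearly on $c$. Taking positive parts is continuous in $H^1$, so $q_i$ is continuous on $\Delta$. By \eqref{eq:basic}, $q_i(c)=0$ whenever $c_i=0$.

Since $r^c\in H_0^1(M)$, we have
\begin{align*}
 \int_M\big(|\nabla r^c|^2+\mu_2(r^c)^2\big)
 &\ge\big(\lambda_1(M)+\mu_2\big)\sum_i\int_M\big(c_i^2\|u_i\|^2-(b_i^c)^2\big)\\
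 &\ge\sum_i\tau_i\int_M\big(c_i^2\|u_i\|^2-(b_i^c)^2\big),
\end{align*}
where the second step uses that each integrand is nonnegative. Substituting this in \eqref{eq:energy} gives
\[
 \sum_iq_i(c)\ \le\ \sum_ic_i^2\Big(\cE(u_i)-\tau_i\int_M\|u_i\|^2\Big).
\]
The right-hand side is continuous and negative on $\Delta$, so it is at most $-k\delta$ for some $\delta>0$.

Let $C_i=\{c\in\Delta:q_i(c)\le-\delta\}$. These sets are closed and cover $\Delta$, and $c\in C_i$ forces $c_i>0$. They therefore have a common point $c$. For this $c$ put $\omega_i=\{b_i^c>0\}$. The sets $\omega_i$ are open, they are disjoint by \eqref{eq:basic}, and they are nonempty because $q_i(c)<0$. Each $b_i^c$ belongs to $H_0^1(\omega_i)$, being the limit in $H^1$ of $(b_i^c-\epsilon)_+$ as $\epsilon\downarrow0$. Hence $q_i(c)<0$ gives $\lambda_1(\omega_i)<\tau_i-\mu_1$.
\end{proof}

In the definitions of $\lambda_1$ and $\sigma_1$ it is enough to use nonnegative test functions, as one sees by replacing $u$ with a smoothing of $|u|$. We do so from now on.

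\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m=\alpha$ be the volume measure on $N$, let $\beta=0$, and let $\varphi$ be the normalized positive ground state of $N$. Then \eqref{eq:gap} holds by the spectral theorem, and $\cE$ is the Dirichlet integral on $M\times N$. Choose $u_i\in C_c^\infty(D_i)$ with Rayleigh quotient less than $\tau_i$ and apply Theorem~\ref{thm:general}. The first claim follows because $\lambda_1(\omega\times N)=\lambda_1(\omega)+\mu_1$.

The same identity gives the upper bound in \eqref{eq:main}. For the lower bound, suppose that $L_k(M\times N)<\lambda_1(M)+\mu_2$, and take all the $\tau_i$ equal to a number $\tau$ strictly between these two. We obtain $L_k(M)+\mu_1<\tau$, and we let $\tau$ decrease to $L_k(M\times N)$.
\end{proof}

\section{The energy of the projection}\label{sec:energy}

We fix a segregated family and estimate the two parts of $\cE$ separately. Proposition~\ref{prop:energy} follows by adding the inequalities of Lemmas~\ref{lem:fiber} and~\ref{lem:base} and integrating over $M$.

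\subsection{Along the fibers}
The first estimate is a form of the principle that maps into a tree satisfy the same Poincar\'e inequality as real functions. The device of closing up a polygon is familiar in that context; compare Izeki and Nayatani \cite{IN}.

\begin{lemma}\label{lem:fiber}
For every $x\in M$,
\[
 \sum_ia\big(u_i(x)\big)\ \ge\ \mu_1\sum_ib_i(x)^2+\mu_2\,r(x)^2 .
\]
\end{lemma}

\begin{proof}
Write $f_j=u_j(x)$. These functions have disjoint supports, so for all real $s_j$,
\begin{equation}\label{eq:local}
 a\Big(\sum_js_jf_j\Big)=\sum_js_j^2\,a(f_j),\qquad
 \Big\|\sum_js_jf_j\Big\|^2=\sum_js_j^2\|f_j\|^2 .
\end{equation}
If $b_i(x)>0$ for some $i$, then the other $b_j(x)$ vanish, and the claim is \eqref{eq:gap} applied to $f=\hat u_i(x)$.

Suppose instead that all the $b_i(x)$ vanish. Then none of the nonnegative numbers $t_j=\langle f_j,\varphi\rangle$ exceeds half of their sum. It follows that there are complex numbers $z_j$ of modulus one with $\sum z_jt_j=0$. For $k\le3$ this says that the $t_j$ are the sides of a possibly degenerate triangle. For $k\ge4$ the two smallest $t_j$ add up to at most half the sum, so we can merge them and argue by induction.

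The real and imaginary parts of $\sum z_jf_j$ are orthogonal to $\varphi$. Applying \eqref{eq:gap} to both, adding, and using \eqref{eq:local}, we get
\[
 \sum_ja(f_j)\ \ge\ \mu_2\sum_j\|f_j\|^2=\mu_2\,r(x)^2. \qedhere
\]
\end{proof}

\subsection{Along the base}

\begin{lemma}\label{lem:base}
The functions $b_i$ and $r$ are Lipschitz with compact support, and almost everywhere on $M$,
\begin{equation}\label{eq:base}
 \sum_i|\nabla b_i|^2+|\nabla r|^2\ \le\ \sum_j\|\nabla_xu_j\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
If $v\colon M\to L^2(N,m)$ is $C^1$ with compact support, then $\|v\|$ is Lipschitz and $\big|\nabla\|v\|\big|\le\|\nabla v\|$ almost everywhere. Consequently
\[
 g_i=\langle\hat u_i,\varphi\rangle,\qquad r_i=\|\hat u_i-g_i\varphi\|,\qquad r_0=\|\hat u_1\|
\]
are Lipschitz with compact support. Because the $u_j$ have disjoint supports, for every $i$ we have
\[
 \|\hat u_i\|^2=\sum_j\|u_j\|^2=r_0^2,\qquad \|\nabla_x\hat u_i\|^2=\sum_j\|\nabla_xu_j\|^2,\qquad r_i^2=r_0^2-g_i^2 .
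\]
The open sets $E_i=\{g_i>0\}$ are disjoint, and
\[
 b_i=g_i\mathbf 1_{E_i},\qquad r=r_0+\sum_i(r_i-r_0)\mathbf 1_{E_i}.
\]
Both $g_i$ and $r_i-r_0$ vanish on $\p E_i$, so $b_i$ and $r$ are Lipschitz with compact support.

On $E_i$ we have $b_i=g_i$ and $r=r_i$, while the other $b_j$ vanish. Splitting $\nabla_x\hat u_i$ into its components parallel and orthogonal to $\varphi$, we find
\[
 |\nabla g_i|^2+|\nabla r_i|^2\le|\nabla g_i|^2+\|\nabla_x(\hat u_i-g_i\varphi)\|^2=\|\nabla_x\hat u_i\|^2,
\]
which is \eqref{eq:base}. Outside $\bigcup_iE_i$ we have $b_i=0$ for all $i$, and $r=r_0$. Two Lipschitz functions have the same gradient almost everywhere on the set where they agree. Hence almost everywhere on this set $\nabla b_i=0$ and $|\nabla r|=|\nabla r_0|\le\|\nabla_x\hat u_1\|$, and \eqref{eq:base} holds there too.
\end{proof}

This completes the proof of Proposition~\ref{prop:energy}, and with it those of Theorems~\ref{thm:general} and~\ref{thm:main}.

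\section{Sharpness and the partition Laplacian}\label{sec:sharp}

\subsection{Definitions}
Let $\Omega\subset\bbR^2$ be smooth, bounded and connected, let $k\ge2$, and put $\Lambda=L_k(\Omega)$.

\begin{define}
A minimal $k$-partition $P=\{\omega_i\}$ of $\Omega$ with connected cells is \emph{regular} if the following hold.
\begin{enumerate}
\item The set $\Omega\setminus\bigcup_i\omega_i$ consists of finitely many \emph{singular points} and finitely many smooth \emph{interfaces}, each of which separates two distinct cells.
\item Every cell has $\lambda_1(\omega_i)=\Lambda$. Its positive ground state $\psi_i$, extended by zero, can be normalized so that $\psi_i-\psi_j$ solves $-\Delta\psi=\Lambda\psi$ near every interface between $\omega_i$ and $\omega_j$.
\end{enumerate}
It is \emph{bipartite} if the cells can be given signs that differ across every interface.
\end{define}

Regular minimal partitions exist for every $k$, by Helffer, Hoffmann-Ostenhof and Terracini \cite{HHT}. By Hopf's lemma, $\nabla\psi_i\ne0$ on the interfaces of $\omega_i$.

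Let $\cT$ be the space of families $f=(f_i)$, with $f_i\in C^\infty(\omega_i)$, that vanish near $\p\Omega$ and near the singular points, and for which the function equal to $f_i$ on $\omega_i$ and to $-f_j$ on $\omega_j$ extends smoothly across each interface between $\omega_i$ and $\omega_j$. The functions $f^2$ and $|\nabla f|^2$ are then defined on $\Omega$, and we set
\[
 \nu(P)=\inf_{0\ne f\in\cT}\frac{\int_\Omega|\nabla f|^2}{\int_\Omega f^2}.
\]
This is the lowest eigenvalue of the partition Laplacian of \cite{BCHS,BCCM}. If $P$ is bipartite, multiplying by the signs identifies $\cT$ with the smooth functions compactly supported in $\Omega$ away from the singular points. Points have zero capacity, so in this case $\nu(P)=\lambda_1(\Omega)$.

\subsection{Proof of Theorem \ref{thm:sharp}}
Part (1) is \eqref{eq:main} with $N=(0,h)$, and the last assertion has just been checked. For part (2) we tilt the walls of the prisms.

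Write $G=3\pi^2/h^2$ and $q(f)=\int_\Omega(|\nabla f|^2-\Lambda f^2)$. By assumption there is $f\in\cT$ with
\begin{equation}\label{eq:neg}
 q(f)+G\int_\Omega f^2<0 .
\end{equation}
Let $\zeta\in\cT$, to be chosen below, and put $w_{t,s}=\psi+tf+s\zeta$, where $\psi=(\psi_i)$. On the supports of $f$ and $\zeta$, the quantity $|\psi|+|\nabla\psi|$ has a positive lower bound. By the implicit function theorem, for small $(t,s)$ the zero set of $w_{t,s}$ is obtained by a smooth displacement of compact parts of the interfaces. It divides $\Omega$ into cells $\omega_i(t,s)$, and the restriction of $|w_{t,s}|$ to $\omega_i(t,s)$ lies in $H_0^1(\omega_i(t,s))$. The functions
\[
 e_i(t,s)=\int_{\omega_i(t,s)}\big(|\nabla w_{t,s}|^2-\Lambda w_{t,s}^2\big)
\]
are smooth near $(0,0)$ and vanish there. Since $q(\psi)=0$ and $\psi$ is $q$-orthogonal to $\cT$,
\begin{equation}\label{eq:sum}
 \sum_ie_i(t,s)=q(tf+s\zeta).
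\end{equation}
As $s$ varies, $\p\omega_i$ moves with outward normal velocity $\zeta_i/|\nabla\psi_i|$. Therefore
\[
 \p_se_i(0,0)=2\int_{\omega_i}\big(\nabla\psi_i\cdot\nabla\zeta_i-\Lambda\psi_i\zeta_i\big)+\int_{\p\omega_i}\zeta_i|\nabla\psi_i|
 =-\int_{\p\omega_i}\zeta_i|\nabla\psi_i| .
\]
If $\zeta$ is supported near a point of an interface between $\omega_i$ and $\omega_j$, these derivatives take arbitrary opposite values for $i$ and $j$ and vanish for the other indices. The adjacency graph of $P$ is connected, because $\Omega$ remains connected when finitely many points are removed. Hence, by the choice of $\zeta$, the vector $(\p_se_i(0,0))_i$ can be made equal to any vector whose entries sum to zero.

The numbers
\[
 A_i=\tfrac12\p_t^2e_i(0,0)+G\int_{\omega_i}f^2
\]
do not depend on $\zeta$, and $\sum A_i<0$ by \eqref{eq:neg} and \eqref{eq:sum}. We choose $\zeta$ so that $A_i+\p_se_i(0,0)<0$ for every $i$.

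Finally, let $\varphi(y)=\sqrt{2/h}\,\sin(\pi y/h)$ and $g(y)=2\cos(\pi y/h)$, so that
\[
 \int_0^hg\varphi^2=0,\qquad\int_0^hg^2\varphi^2=1,\qquad\int_0^h(g')^2\varphi^2=G .
\]
For small $\epsilon>0$ define
\[
 D_i=\big\{(x,y):0<y<h,\ x\in\omega_i(\epsilon g(y),\epsilon^2)\big\},\qquad
 u_i=\varphi(y)\,\big|w_{\epsilon g(y),\epsilon^2}(x)\big|\,\mathbf 1_{D_i}.
\]
The $D_i$ form a $k$-partition of $\Omega\times(0,h)$, and $u_i\in H_0^1(D_i)$. Using $-\varphi''=(\pi^2/h^2)\varphi$ and then Taylor's formula,
\begin{align*}
 \int_{D_i}\Big(|\nabla u_i|^2-\Big(\Lambda+\frac{\pi^2}{h^2}\Big)u_i^2\Big)
 &=\int_0^h\Big(e_i(\epsilon g,\epsilon^2)+\epsilon^2(g')^2\int_{\omega_i(\epsilon g,\epsilon^2)}f^2\Big)\varphi^2\,dy\\
 &=\epsilon^2\big(A_i+\p_se_i(0,0)\big)+o(\epsilon^2).
\end{align*}
For small $\epsilon$ this is negative for every $i$. Thus $\lambda_1(D_i)<\Lambda+\pi^2/h^2=\lambda_1(\omega_i\times(0,h))$, and the prisms are not minimal. \qed

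\section{Applications}\label{sec:app}

Each application comes down to identifying $\varphi$, $\mu_1$ and $\mu_2$ for an operator on an interval.

\subsection{The slab}

\begin{proof}[Proof of Theorem \ref{thm:slab}]
Suppose that \eqref{eq:slab} fails, and choose $\tau$ strictly between its two sides. Then $\tau<4\pi^2/h^2$ and $\tau-\pi^2/h^2<\rho\hex$. In each $D_i$ choose a bounded open set $D_i'$ with $\lambda_1(D_i')<\tau$.

Let $Q_R$ be a square of side $R$. The number $k_R$ of lattice translates of the $D_i'$ contained in $Q_R\times(0,h)$ is $\rho R^2+O(R)$. Theorem~\ref{thm:main}, applied with $M=Q_R$ and $N=(0,h)$, and Theorem~\ref{thm:Z} give
\[
 \frac{k_R\,\hex}{R^2}\le L_{k_R}(Q_R)<\tau-\frac{\pi^2}{h^2}.
\]
Letting $R\to\infty$, we obtain $\rho\hex\le\tau-\pi^2/h^2$, a contradiction.

A prism of height $h$ over a regular hexagon of area $1/\rho$ has first eigenvalue $\pi^2/h^2+\rho\hex$. It therefore attains \eqref{eq:slab} when $\rho\hex h^2\le3\pi^2$. Two layers of prisms of height $h/2$ over hexagons of area $2/\rho$ have the same density, and their eigenvalue is $4\pi^2/h^2+\rho\hex/2$. This is smaller when $\rho\hex h^2>6\pi^2$.
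\end{proof}

\subsection{The cylinder}
For the Steklov problem the operator on the fiber has only one negative eigenvalue, however large the spectral parameter. This is why no threshold appears.

\begin{lemma}\label{lem:rankone}
Let $N$ be an interval and let $\beta$ be a point mass. Suppose that $\varphi\ge0$ is smooth, that $\|\varphi\|=1$, and that for some $\mu_1<0$ the bilinear form of $a$ satisfies $a(\varphi,f)=\mu_1\langle\varphi,f\rangle$ for all $f\in C_c^\infty(N)+\bbR\varphi$. Then \eqref{eq:gap} holds with $\mu_2=0$.
\end{lemma}

\begin{proof}
Write $f=\langle f,\varphi\rangle\varphi+f^\perp$. Then $a(\varphi,f^\perp)=0$ and $a(f)=\mu_1\langle f,\varphi\rangle^2+a(f^\perp)$. If $a(f^\perp)$ were negative, $a$ would be negative definite on the plane spanned by $\varphi$ and $f^\perp$. This plane contains a nonzero function that vanishes at the point carrying $\beta$, and $a$ is nonnegative on such a function. Hence $a(f^\perp)\ge0$.
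\end{proof}

For $d>0$, let $S_k(M;d)$ be defined by \eqref{eq:stek} with $X=M\times[0,d]$, the boundary integral being taken over $M\times\{0\}$ only. The condition on $M\times\{d\}$ is then the Neumann condition.

\begin{theorem}\label{thm:tank}
For every $k\ge1$ and $d>0$,
\[
 S_k(M;d)=\sqrt{L_k(M)}\,\tanh\big(d\sqrt{L_k(M)}\big).
\]
\end{theorem}

\begin{proof}
Let $\kappa>0$ and $\sigma=\kappa\tanh(\kappa d)$. It suffices to show that $S_k(M;d)<\sigma$ if and only if $L_k(M)<\kappa^2$. Take $N=[0,d]$, let $m$ be Lebesgue measure, and put
\[
 a(f)=\int_0^d(f')^2\,dy-\sigma f(0)^2 .
\]
Then $\cE(u)<0$ exactly when the Steklov quotient of $u$ is less than $\sigma$. Integration by parts shows that Lemma~\ref{lem:rankone} applies with $\varphi$ proportional to $\cosh(\kappa(d-y))$ and $\mu_1=-\kappa^2$.

If $S_k(M;d)<\sigma$, then Theorem~\ref{thm:general} with all $\tau_i=0$ gives $L_k(M)<\kappa^2$. The converse follows by using product cells, since
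\begin{equation}\label{eq:product}
 \cE(\psi\otimes\varphi)=\int_M\big(|\nabla\psi|^2+\mu_1\psi^2\big)
\end{equation}
for every $\psi\in C_c^\infty(M)$.
\end{proof}

\subsection{The ball}

\begin{theorem}\label{thm:ball}
Let $B\subset\bbR^n$ be the closed unit ball, where $n\ge2$. For every $k\ge1$,
\[
 S_k(B)\big(S_k(B)+n-2\big)=L_k(\mathbb S^{n-1}),
\]
and the cones over a minimal partition of the sphere form a minimal Steklov partition of $B$.
\end{theorem}

\begin{proof}
The origin has zero capacity, so we may use test functions that vanish near it. Fix $\sigma>0$, and in polar coordinates take $M=\mathbb S^{n-1}$, $N=(0,1]$ and
\[
 dm=y^{n-3}\,dy,\qquad a(f)=\int_0^1(f')^2y^{n-1}\,dy-\sigma f(1)^2 .
\]
Again $\cE(u)<0$ exactly when the Steklov quotient of $u$ is less than $\sigma$. The function $y^\sigma$ belongs to $L^2(N,m)$. Integration by parts shows that Lemma~\ref{lem:rankone} applies with $\varphi$ proportional to $y^\sigma$ and $\mu_1=-\sigma(\sigma+n-2)$.

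By Theorem~\ref{thm:general}, $S_k(B)<\sigma$ implies $L_k(\mathbb S^{n-1})<\sigma(\sigma+n-2)$. Conversely, if $\lambda_1(\omega)<\sigma(\sigma+n-2)$, then \eqref{eq:product} and a cutoff at the origin show that the cone over $\omega$ has $\sigma_1<\sigma$. Since $\sigma$ was arbitrary, both claims follow.
\end{proof}

For example, $k$ equal sectors form a minimal Steklov partition of the disk for every $k\ge2$, with $S_k=k/2$. For $n=3$, the value $L_3(\mathbb S^2)=15/4$ found in \cite{HHT2} gives $S_3(B)=3/2$, attained by three equal wedges.

\subsection{General three-manifolds}
We first transfer Theorem~\ref{thm:Z} to curved surfaces by a standard localization.

\begin{lemma}\label{lem:surface}
If $\Sigma$ is a closed Riemannian surface, then $|\Sigma|L_k(\Sigma)/k\to\hex$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Call a surface $\epsilon$-flat if it is diffeomorphic to a bounded open subset of $\bbR^2$ by a map under which the two metrics agree to within a factor $1+\epsilon$. Finite disjoint unions of $\epsilon$-flat surfaces are $\epsilon$-flat. If $W$ is $\epsilon$-flat, Theorem~\ref{thm:Z} shows that all limit points of $|W|L_k(W)/k$ are $\hex+O(\epsilon)$.

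Triangulate $\Sigma$ so finely that every closed triangle has an $\epsilon$-flat neighborhood. The union $W$ of the open triangles is $\epsilon$-flat, has area $|\Sigma|$, and satisfies $L_k(\Sigma)\le L_k(W)$. This gives the upper bound.

For the lower bound, choose $\epsilon$-flat neighborhoods $W_j$ of the closed triangles with $\sum|W_j|\le(1+\epsilon)|\Sigma|$, and functions $\chi_j\in C_c^\infty(W_j)$ with $\sum\chi_j^2=1$. Let $W'$ be the disjoint union of the $W_j$. A function $u$ on $\Sigma$ determines the function $(\chi_ju)_j$ on $W'$, which has the same $L^2$ norm, and
\[
 \sum_j\int|\nabla(\chi_ju)|^2=\int_\Sigma|\nabla u|^2+\int_\Sigma u^2\sum_j|\nabla\chi_j|^2 .
\]
This operation preserves disjointness of supports. Hence $L_k(W')\le L_k(\Sigma)+C_\epsilon$, with $C_\epsilon$ independent of $k$. We divide by $k$, let $k\to\infty$, and then let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stek}]
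Let $\Sigma=\p X$ and $\kappa_k=\sqrt{L_k(\Sigma)}$, and fix $\epsilon>0$. In boundary normal coordinates, choose a collar $\Sigma\times[0,d]$ so thin that the Dirichlet integrals over it, computed in the given metric and in the product metric, agree to within a factor $1+\epsilon$.

Restrict a segregated family on $X$ to the collar. This can only decrease the Dirichlet integrals, and it leaves the boundary integrals unchanged. By Theorem~\ref{thm:tank},
\[
 (1+\epsilon)\,S_k(X)\ \ge\ S_k(\Sigma;d)=\kappa_k\tanh(\kappa_kd).
\]

In the other direction, let $\kappa>\kappa_k$. Take a $k$-partition $\{\omega_i\}$ of $\Sigma$ and functions $\psi_i\in C_c^\infty(\omega_i)$ with Rayleigh quotients less than $\kappa^2$. The function $\psi_i(x)\sinh(\kappa(d-y))$ is a limit in $H^1$ of test functions for the cell $\omega_i\times[0,d)$. Its Steklov quotient in the product metric is at most $\kappa\coth(\kappa d)$. Letting $\kappa\downarrow\kappa_k$, we get for large $k$
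\[
 S_k(X)\ \le\ (1+\epsilon)\,\kappa_k\coth(\kappa_kd).
\]
By Lemma~\ref{lem:surface}, $\kappa_k^2\sim k\hex/|\Sigma|$, and in particular $\kappa_k\to\infty$. Since $\epsilon$ was arbitrary, $S_k(X)/\kappa_k\to1$, which proves the theorem.
\end{proof}

\end{document}
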